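# Optimal Average Stretch of Euclidean Steiner Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The average stretch of a geometric network is the mean, over all pairs of input points, of the ratio between network distance and Euclidean distance. Dujmović, Morin and Smid asked how close to 1 it can be brought with few edges. For networks whose only vertices are the $n$ input points in $\mathbb R^d$, Bhowmick, Milenković and Solomon recently showed that the answer for about $m$ edges is $1+m^{-1/(2d-2)}$, up to polylogarithmic factors. Their lower bound does not apply to networks with Steiner points.

We determine the answer when Steiner points are allowed. For every fixed $d\ge2$ and all $Cn\le m\le cn^2$, the best average stretch that $m$ edges can guarantee is
$$1+\Theta\Big(\big(n^2/m^{d+1}\big)^{\frac1{d(d-1)}}\Big).$$
The two sides of the result are as follows.

1. We give a construction for arbitrary point sets that loses no logarithmic factor and does not depend on the spread. With a linear number of edges it attains $1+O(n^{-1/d})$, which for $d\ge3$ is polynomially better than anything possible without Steiner points. In the plane it attains $1+O(n/m^{3/2})$.
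2. We prove a matching lower bound, which already holds for uniformly random points in a cube.

The same rate holds for the $s$-th moment of the excess stretch for every $1\le s<d$, and fails for every $s>d$.

## 1 Introduction

### 1.1 Background and motivation

**Worst-case stretch.** Consider a set $P$ of $n$ *terminals* in $\mathbb R^d$, where $d\ge2$ is a constant. A *Steiner network* for $P$ is a finite graph $G$ whose vertices are points of $\mathbb R^d$ and include $P$. Each edge is weighted by its Euclidean length. Edges may cross, and a crossing is not a vertex. The vertices outside $P$ are *Steiner points*. The *excess* of two terminals is
$$x_G(p,q)=\frac{d_G(p,q)}{|pq|}-1,$$
and their *stretch* is $1+x_G(p,q)$.

The cost of making every excess at most $\eta$ is well understood. Without Steiner points, $O(n\eta^{-(d-1)})$ edges suffice [NS07], and Le and Solomon [LS19] proved that this is tight. They also showed that Steiner points reduce the count to $\tilde O(n\eta^{-(d-1)/2})$. Bhore and Tóth [BT22] matched this exponent in every dimension. In particular, $O(n)$ edges cannot make the largest excess tend to zero, with or without Steiner points.

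**Average stretch.** The picture changes if stretch is averaged over the $\binom n2$ pairs. Dujmović, Morin and Smid [DMS15] obtained average stretch $1+O((\log n/n)^{1/(2d+1)})$ with $O(n)$ edges. Bhowmick, Milenković and Solomon [BMS26] improved this to $1+\tilde O(m^{-1/(2d-2)})$ with $\tilde O(m)$ edges, for $m\ge n$. They also proved a lower bound that matches up to polylogarithmic factors. Both papers deal with graphs on the terminals alone.

Average stretch was first studied, however, for networks that do have Steiner points. Aldous and Kendall [AK08] achieved average stretch $1+o(1)$ for well-distributed planar sets, with almost minimum total length. For arbitrary point sets and a budget on the number of edges, the best bound we know of for the average excess of a Steiner network comes from taking the better of [BMS26] and [LS19]. Up to polylogarithmic factors, it is
$$\min\big\{m^{-1/(2d-2)},\ (n/m)^{2/(d-1)}\big\}.\tag{1}$$
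To our knowledge, the following question has not been answered in any dimension.

**Question 1.** What average stretch can a Steiner network with $m$ edges guarantee for every set of $n$ points in $\mathbb R^d$?

### 1.2 Our contribution

Define
$$\varepsilon(n,m)=\Big(\frac{n^2}{m^{d+1}}\Big)^{\frac1{d(d-1)}}=\Big(\frac nm\Big)^{\frac2{d-1}}\Big(\frac m{n^2}\Big)^{\frac1d}.$$
For $s\ge1$, let $E_s(G)$ be the $s$-th root of the mean of $x_G(p,q)^s$ over all pairs of terminals. The average stretch is thus $1+E_1(G)$. Hidden constants depend only on $d$ and $s$.

**Theorem 1.1.** *Fix $d\ge2$ and $1\le s<d$. For every $m\ge n$, every set of $n$ points in $\mathbb R^d$ has a Steiner network $G$ with $O(m)$ edges such that $E_s(G)=O(\varepsilon(n,m))$. Moreover, every pair has stretch $O(1)$.*

**Theorem 1.2.** *For every $d\ge2$ there is a constant $c>0$ such that the following holds whenever $n\le m\le cn^2$. Let $P$ consist of $n$ independent uniform points in $[0,1]^d$. With probability at least $1/2$, every Steiner network for $P$ with at most $m$ edges has excess $\Omega(\varepsilon(n,m))$ on at least half of the pairs.*

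Apply Theorem 1.1 with $m/C$ in place of $m$, for a large constant $C$. Together with Theorem 1.2, this answers Question 1: for $Cn\le m\le cn^2$, the optimal average stretch is $1+\Theta(\varepsilon(n,m))$.

**Remarks.** For $m=n^\mu$ with $1<\mu<2$, our bound is polynomially smaller than (1) in every dimension. For example, with $n^{4/3}$ edges in the plane, both terms of (1) equal $n^{-2/3}$, whereas the optimum is $\Theta(1/n)$.

With a linear number of edges, Steiner points raise the exponent from $1/(2d-2)$ to $1/d$. They therefore give a polynomial gain exactly when $d\ge3$.

The restriction on $s$ in Theorem 1.1 cannot be relaxed beyond $d$.

**Theorem 1.3.** *Fix $d\ge2$ and $s\ge1$. There is a constant $c'>0$ such that, whenever $n\le m\le c'n^2$, some set of $n$ points forces*
$$E_s(G)=\Omega\big((n/m)^{2/(d-1)}(m/n^2)^{1/s}\big)$$
*for every Steiner network $G$ with at most $m$ edges.*

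For $s>d$, this exceeds $\varepsilon(n,m)$ by the factor $(n^2/m)^{1/d-1/s}$. We do not determine the exact order for $s\ge d$.

### 1.3 Proof overview and comparison with prior work

Suppose that the terminals lie in a unit cube and that we allow additive error $\delta$. Over its first $r$ units, a route must stay in a tube of width about $\sqrt{\delta r}$ and must follow the right direction up to an angle of about $\sqrt{\delta/r}$. Both of our bounds are governed by the length $r$ at which such a tube typically contains one terminal. Below this length, terminals cannot share edges. Above it, they can.

For the lower bound, we charge each pair to one nearly parallel edge that starts in this tube. Confining short paths to thin regions is a technique of [LS19], and measuring their nearly parallel part is a technique of [BT22]. The choice of scale is what allows us to bound the number of pairs charged to one edge.

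For the upper bound, we use the observation of [LS19] that Steiner points on a hyperplane crossed by a route may be spaced at the square root of the allowed error. We place such hyperplanes at a geometric sequence of scales, starting from the critical length. The accuracy is tuned so that the errors and the edge counts both form geometric series. Solomon's Steiner shallow-light trees [Sol15] use a similar multilevel design for a single source.

To handle arbitrary point sets, we follow [BMS26] in using shifted quadtrees, representatives of heavy paths, and a separate treatment of points deep on a heavy path. Connecting terminals directly to a dense cluster goes back to [DMS15]. The decomposition in [BMS26] costs $O(n\log^2n)$ edges. We avoid this cost with a local network that is cheaper when all targets lie in a small cube, and with a charging argument for the edges that terminals cannot share.

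## 2 Preliminaries

Logarithms are to base 2. Set
$$\alpha=\frac2{d+1},\qquad\beta=\frac{d(d-1)}{d+1},\qquad F(t,\delta)=t^\alpha\delta^{-\beta}.$$
Then $\alpha+\beta/d=1$ and $2/3\le\beta\le d-1$. Writing $\varepsilon=\varepsilon(n,m)$, we have
$$F(n,\varepsilon)=m,\qquad \varepsilon^{-d}=n\,(m/n)^{\frac{d+1}{d-1}},\qquad \min\{t,\delta^{-d}\}\le F(t,\delta).\tag{2}$$
The inequality holds because $F(t,\delta)$ is a weighted geometric mean of $t$ and $\delta^{-d}$.

**Lemma 2.1.** *Let $e$ be a unit vector. Let $z_i=p+\ell_ie+u_i$ for $0\le i\le k$, where $0=\ell_0<\dots<\ell_k$ and $u_0=u_k=0$. Then*
$$\sum_{i=1}^k|z_{i-1}z_i|\le\ell_k+\sum_{i=1}^k\frac{|u_i-u_{i-1}|^2}{2(\ell_i-\ell_{i-1})}.$$

*Proof.* For $\ell>0$ and any vector $u$,
$$|\ell e+u|\le\frac{|\ell e+u|^2+\ell^2}{2\ell}=\ell+\langle u,e\rangle+\frac{|u|^2}{2\ell}.$$
Apply this to each step. The inner products telescope to zero. ∎

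We use one external result, Chan's shifting lemma.

**Lemma 2.2** ([Cha98]; see [CHJ20, Lemma 3.7]). *Let $D=2\lceil d/2\rceil$. For any distinct $p,q\in[0,1)^d$ there is $i\in\{0,\dots,D\}$ such that, after translation by $\frac i{D+1}(1,\dots,1)$, both points lie in one cell of the quadtree of $[0,2)^d$ of side at most $2(D+1)|pq|$.*

## 3 Lower bounds for Steiner networks

### 3.1 Random point sets: a proof of Theorem 1.2

Let $M=Km$, where the constant $K\ge1$ is chosen below. Set
$$\theta=(n/M)^{1/(d-1)},\qquad r=(M/n^2)^{1/d},\qquad w=r\theta,\qquad\delta=r\theta^2.$$
Then $\theta\le1$, $\ nrw^{d-1}=1$, and $\delta=\varepsilon(n,M)=\Theta(\varepsilon(n,m))$. We take $c=20^{-d}/K$, so that $r\le1/20$.

Consider an ordered pair $(p,q)$ with direction $e=(q-p)/|pq|$. A directed edge with tail $x$ and unit direction $f$ *serves* $(p,q)$ if
$$|f-e|\le\sqrt2\,\theta\quad\text{and}\quad x=p+\tau e+u\ \text{ for some }0\le\tau\le r,\ |u|\le\sqrt2\,w.$$

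**Claim 3.1.** *If $|pq|\ge r$ and $d_G(p,q)\le|pq|+\delta$, then some edge of $G$, suitably directed, serves $(p,q)$.*

*Proof.* Parametrize a shortest path $\pi$ from $p$ to $q$ by arc length. Then
$$\int|\pi'-e|^2=2\big(d_G(p,q)-|pq|\big)\le2\delta.$$
The path has length at least $r$. Hence some edge that starts at a time $\tau\le r$ has a direction $f$ with $|f-e|^2\le2\delta/r=2\theta^2$. By Cauchy–Schwarz, its tail satisfies $|\pi(\tau)-p-\tau e|\le\sqrt{2\delta\tau}\le\sqrt2\,w$. ∎

Let $T(p,q)$ be the set of points within distance $6w$ of the segment $[p-re,p+re]$. Let $U(p,q)$ be the set of points of $[0,1]^d$ within distance $9\sqrt d\,\theta$ of the line through $p$ and $q$.

**Claim 3.2.** *If one directed edge serves both $(p,q)$ and $(p',q')$, then $p'\in T(p,q)$ and $q'\in U(p,q)$.*

*Proof.* Use primes for the data of the second pair. We have $|e-e'|\le2\sqrt2\,\theta$. Equating the two expressions for the tail gives
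$$p'=p+(\tau-\tau')e+\big[u-u'+\tau'(e-e')\big].$$
The bracket has norm at most $4\sqrt2\,w<6w$, so $p'\in T(p,q)$. Next, $q'=p'+|p'q'|e'$ is within distance $6w+3\sqrt d\,\theta\le9\sqrt d\,\theta$ of the line through $p$ and $q$. ∎

Since $w\le r$, there is a constant $C_1$, depending only on $d$, such that
$$\operatorname{vol}T(p,q)\le C_1rw^{d-1}=C_1/n,\qquad\operatorname{vol}U(p,q)\le C_1\theta^{d-1}=C_1n/M.$$
Call $(p,q)$ *typical* if
$$|pq|\ge1/20,\qquad|P\cap T(p,q)|\le2+20C_1,\qquad|P\cap U(p,q)|\le2+20C_1n^2/M.$$
The first condition fails with probability at most $1/100$. Conditioning on $p,q$ and using Markov's inequality, each of the other two fails with probability at most $1/20$. A second application of Markov's inequality shows that, with probability at least $1/2$, at least three quarters of the ordered pairs are typical. Fix such a set $P$.

Let $G$ have at most $m$ edges. By Claim 3.2 and $n^2/M\ge1$, a directed edge that serves a typical pair serves at most $C_2n^2/M$ pairs, where $C_2=(2+20C_1)^2$. By Claim 3.1, the number of typical pairs with $d_G(p,q)\le|pq|+\delta$ is therefore at most
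$$2m\cdot C_2n^2/M=2C_2n^2/K.$$
For $K=16C_2$, this is at most $n(n-1)/4$. So at least half of all pairs satisfy $d_G(p,q)>|pq|+\delta$. Each of them has excess more than $\delta/\sqrt d$. This proves Theorem 1.2. ∎

### 3.2 Higher moments: a proof of Theorem 1.3

Let $c$ be the constant of Theorem 1.2. Put $k=\lceil8m/(cn)\rceil$ and $m_0=\lfloor ck^2\rfloor$. Then $m_0\ge\max\{k,ck^2/2\}$, and $k\le n$ if $c'$ is small enough.

Take a $k$-point set given by Theorem 1.2 for the budget $m_0$. Place $N=\lfloor n/k\rfloor\ge n/(2k)$ translated copies of it at mutual distances greater than $4\sqrt d$. Place any remaining terminals arbitrarily.

Given a network $G$ with at most $m$ edges, assign to each copy the edges that lie entirely within distance $2\sqrt d$ of it. These edge sets are disjoint. If a pair inside a copy has excess at most 1, its shortest path uses only the edges assigned to that copy.

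At most $m/m_0\le n/(4k)\le N/2$ copies receive more than $m_0$ edges. In each of the others, half of the pairs have excess
$$\Omega\big(\min\{1,\varepsilon(k,m_0)\}\big)=\Omega\big(k^{-2/(d-1)}\big).$$
These pairs form an $\Omega(k/n)$ fraction of all pairs. Since $k=\Theta(m/n)$, the theorem follows. ∎

## 4 Sparse Steiner networks with optimal average stretch

We first treat pairs that are far apart relative to a cube containing them. We then reduce Theorem 1.1 to this case.

### 4.1 Steiner networks for distant pairs

#### 4.1.1 An auxiliary lemma

The next lemma leads each terminal to a small set of exits, in a way that suits every distant target.

**Lemma 4.1.** *Fix a constant $\lambda\in(0,1]$. Let $0<\delta\le1$, let $X$ be a set of $t$ points in a unit cube with $1\le t\le\delta^{-d}$, and write $F=F(t,\delta)$. Let $Y$ be a subset of a cube of side $\rho\le1$, or else let $Y=\mathbb R^d$ and $\rho=1$.*

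*There is a Steiner network $G$ for $X$ with $O(t+\rho^{d-1}F)$ edges, and a set $H$ of $O(\min\{t,\sqrt F\})$ of its vertices, with the following property. For all $p\in X$ and $y\in Y$ with $|py|\ge\lambda$, some $h\in H$ satisfies*
$$|ph|\le\lambda/2\qquad\text{and}\qquad d_G(p,h)+|hy|\le|py|+O(\delta).$$

*Proof.* Set $r=(t\delta^{(d-1)/2})^{-2/(d+1)}$ and $\theta=\sqrt{\delta/r}$. Then
$$r\theta^2=\delta,\qquad r^{-d}\theta^{-(d-1)}=t,\qquad t\,\theta^{-(d-1)}=F.$$
The assumption $t\le\delta^{-d}$ gives $\theta\le1$.

Let $\bar r=\lambda/(5d)$. If $r>\bar r$, then $t^2=r^{-d}F=O(F)$, and we can take $H=X$, $h=p$ and no edges. So assume $r\le\bar r$. For $i\ge0$ define
$$r_i=2^{(2d-1)i}r,\qquad\theta_i=2^{-di}\theta,\qquad w_i=r_i\theta_i.$$
The widths $w_i$ increase with $i$, and
$$\frac{w_i^2}{r_i}=2^{-i}\delta,\qquad r_i^{-d}\theta_i^{-(d-1)}=2^{-d^2i}\,t,\qquad r_i^{-d}\theta_i^{-2(d-1)}=2^{-di}F.\tag{3}$$
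Let $L$ be the largest index with $r_L\le\bar r$. Note that $r_L=\Theta(1)$.

For $0\le i\le L$, a *level-$i$ portal* is a point within distance 1 of the cube that has one coordinate in $r_i\mathbb Z$ and all other coordinates in $w_i\mathbb Z$. There are $O(r_i^{-1}w_i^{-(d-1)})=O(2^{-d^2i}t)$ of them. Let $H$ be the set of level-$L$ portals. Then $|H|=O(t)$. Since $r_L=\Theta(1)$, the last identity in (3) also gives $|H|^2=O(F)$.

*The routes.* Given $p$ and $y$, let $e=(y-p)/|py|$, and choose a coordinate $j$ with $|e_j|\ge1/\sqrt d$. For $0\le i\le L$, let $\ell_i$ be the least $\ell\ge r_i$ such that the $j$-th coordinate of $p+\ell e$ lies in $r_i\mathbb Z$. Round the other coordinates of $p+\ell_ie$ to $w_i\mathbb Z$. This gives a point $z_i=p+\ell_ie+u_i$ with
$$r_i\le\ell_i\le(1+\sqrt d)r_i,\qquad|u_i|\le\tfrac12\sqrt d\,w_i.$$
By the choice of $\bar r$, we have $\ell_i\le\lambda/2$ and $|pz_i|\le\lambda/2$. In particular, $z_i$ is a level-$i$ portal.

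Put $z_{-1}=p$, $\ell_{-1}=0$ and $u_{-1}=0$. The *route* of $(p,y)$ is the path $z_{-1},z_0,\dots,z_L$, and we take $h=z_L$. The network $G$ has vertex set $X$ together with the portals, and its edges are those of all routes.

*Stretch analysis.* We have $\ell_i-\ell_{i-1}\ge r_i/2$ and $|u_i-u_{i-1}|\le\sqrt d\,w_i$. Also $|py|-\ell_L\ge\lambda/2\ge r_L$. Lemma 2.1, applied to the route followed by $y$, gives
$$d_G(p,h)+|hy|\le|py|+O\Big(\sum_{i=0}^Lw_i^2/r_i\Big)=|py|+O(\delta).$$

*Size analysis.* Fix $i$ and a vertex $z$, and consider the routes with $z_{i-1}=z$. We claim that they use $O((1+\rho/\theta_i)^{d-1})$ distinct vertices $z_i$.

First, the directions $e$ of these routes form a set of diameter $O(\rho+\theta_i)$. This is trivial for $\rho=1$. Otherwise, note that
$$y-z=(|py|-\ell_{i-1})e-u_{i-1}.$$
So $e$ is within $O(w_i)=O(\theta_i)$ of the direction from $z$ to $y$. The directions from $z$ to these targets differ by $O(\rho)$, because $|zy|\ge\lambda/2$.

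Second, $z_i$ lies on a hyperplane $\{x_j=\text{const}\in r_i\mathbb Z\}$ within distance $O(r_i)$ of $z$. There are $O(1)$ such hyperplanes; fix one. Since $|e_j|\ge1/\sqrt d$, the point $z_i$ is within $O(w_i)$ of the intersection of this hyperplane with the line $z+\mathbb Re$. These intersection points form a set of diameter $O(r_i(\rho+\theta_i))$. The portals on the hyperplane that arise from rounding form a grid of spacing $w_i=r_i\theta_i$. The claim follows.

There are $O(2^{-d^2i}t)$ choices of $z$, including for $i=0$. By (3), the number of edges is
$$O\Big(\sum_i2^{-d^2i}\,t\,\big(1+\rho^{d-1}\theta_i^{-(d-1)}\big)\Big)=O\Big(\sum_i\big(2^{-d^2i}t+2^{-di}\rho^{d-1}F\big)\Big)=O(t+\rho^{d-1}F).\qquad∎$$

#### 4.1.2 Joining two point sets

**Proposition 4.2.** *Fix a constant $\lambda\in(0,1]$, and let $0<\delta,\rho\le1$. Let $X$ be a nonempty subset of a unit cube with $|X|\le\delta^{-d}$. Let $X'$ be a nonempty subset of a cube of side $\rho$ with $|X'|\le\max\{1,(\rho/\delta)^d\}$. Let $N\ge\max\{|X|,|X'|\}$. Then there is a Steiner network $G$ with*
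$$O\big(|X|+\rho^{\beta/2}F(N,\delta)\big)$$
*edges such that $d_G(p,q)\le|pq|+O(\delta)$ for all $p\in X$ and $q\in X'$ with $|pq|\ge\lambda$.*

*Proof.* Apply Lemma 4.1 to $X$ with $Y=X'$, and let $H$ be the resulting set of exits. This uses $O(|X|+\rho^{d-1}F(N,\delta))$ edges. If $|X'|=1$, join $H$ to the single point of $X'$. This adds $O(|X|)$ edges and completes the construction.

Otherwise $\delta<\rho$. Scale by $1/\rho$ and apply Lemma 4.1 to $X'$, with tolerance $\delta/\rho$, separation $\lambda/2$ and $Y=\mathbb R^d$. By (2), this uses $O(F(N,\delta/\rho))=O(\rho^\beta F(N,\delta))$ edges. Let $H'$ be its set of exits. Join every point of $H$ to every point of $H'$, which adds
$$|H||H'|=O\big(\rho^{\beta/2}F(N,\delta)\big)$$
edges. Since $\beta\le d-1$, the total is within the stated bound.

Given $p$ and $q$, choose $h\in H$ for the pair $(p,q)$. Then $|qh|\ge\lambda/2$, so we can choose $h'\in H'$ for the pair $(q,h)$. We obtain
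$$d_G(p,q)\le d_G(p,h)+|hh'|+d_G(h',q)\le d_G(p,h)+|hq|+O(\delta)\le|pq|+O(\delta).\qquad∎$$

### 4.2 From distant pairs to general point sets

#### 4.2.1 Quadtrees and heavy paths

Scale $P$ into $[0,1)^d$, and consider the $D+1$ shifted quadtrees of Lemma 2.2. Put $\lambda_0=1/(2D+2)$. Every pair $p,q$ can be *assigned* to a cell $v$ of one of the trees such that $v$ is the smallest cell containing both points and $|pq|\ge\lambda_0\sigma_v$. Here $\sigma_v$ is the side length of $v$.

We build one network for each tree and take their union. From now on we fix a tree, regard it as infinite, and consider only nonempty cells.

Let $P_v$ be the set of terminals in $v$. Choose a child of $v$ with the most terminals and call it *heavy*; the other children are *light*. Let $v^{(u)}$ be the cell reached from $v$ by $u$ heavy steps. The *representative* $\operatorname{rep}(v)$ is the unique terminal that lies in every $v^{(u)}$.

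Let $A_v=P_v\setminus P_{v^{(1)}}$ and $t_v=|A_v|$. Call $v$ *branching* if $t_v\ge1$. A pair assigned to $v$ has an endpoint in $A_v$, so only branching cells receive pairs. For such cells define
$$a_v=\lfloor\log(n/|P_v|)\rfloor,\qquad b_v=\lfloor\log(n/t_v)\rfloor,$$
so that $0\le a_v\le b_v$. All sums over cells below range over branching cells.

**Claim 4.3.** *For all integers $a,b\ge0$ and $u\ge1$:*

1. *There are $O(2^b)$ cells with $b_v=b$.*
2. *$\sum_{v:\,a_v=a}|P_v\setminus P_{v^{(u)}}|\le un$. In particular, $\sum_{v:\,a_v=a}t_v\le n$.*

*Proof.* (1) Such a cell has a light child with more than $\tau=n2^{-b-1-d}$ terminals, and its heavy child has at least as many. The cells with more than $\tau$ terminals form a subtree in which at most $n/\tau$ cells are pairwise disjoint. So fewer than $n/\tau$ of its cells have two children in the subtree.

(2) A light step at least halves the number of terminals. Hence the cells with $a_v=a$ that contain a given terminal lie on one heavy path. The terminal belongs to $P_v\setminus P_{v^{(u)}}$ only if it leaves that path within $u$ steps below $v$. This holds for at most $u$ of these cells. ∎

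The *skeleton* joins $\operatorname{rep}(v)$ to the representative of each light child of $v$, for every $v$. It has $n-1$ edges. Summing cell diameters shows that it connects each $p\in P_v$ to $\operatorname{rep}(v)$ by a path of length at most $2\sqrt d\,\sigma_v$. Thus the skeleton already gives stretch $O(1)$ to every pair assigned to this tree.

#### 4.2.2 The construction

Put $\delta_0=\lambda_0/(16\sqrt d)$. Let $S\subseteq P_v$ and $\delta\le\delta_0$, and set $j=\lfloor\log(1/\delta)\rfloor\ge1$. The *$\delta$-sample* of $S$ in $v$ consists of the representatives of the cells $j$ levels below $v$ that meet $S$. It has at most $\min\{|S|,\delta^{-d}\}$ points. The skeleton connects each point of $S$ to a sample point by a path of length at most $4\sqrt d\,\delta\sigma_v$.

Write $\varepsilon=\varepsilon(n,m)$, and fix a constant $\gamma$ with $1/d<\gamma<1/s$. For each branching cell $v$, set
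$$u_v=6(b_v+1),\qquad I_v=P_{v^{(u_v)}},\qquad O_v=P_v\setminus I_v,$$
$$\delta_v^{\rm out}=\varepsilon2^{\gamma b_v},\qquad\delta_v^{\rm in}=\varepsilon2^{\gamma a_v}.$$
Our network consists of the skeleton and two networks for each $v$. Both come from Proposition 4.2, with $\lambda=\lambda_0/2$ and with $v$ scaled to a unit cube. Each is omitted if its tolerance exceeds $\delta_0$.

- **The outer network.** Use $\delta=\delta_v^{\rm out}$ and $\rho=1$. Let both $X$ and $X'$ be the $\delta$-sample of $O_v$.
- **The inner network.** Use $\delta=\delta_v^{\rm in}$ and $\rho=2^{-u_v}$. Let $X$ be the $\delta$-sample of $A_v$, which we denote by $X_v$. Let $X'$ be the $\delta$-sample of $I_v$.

The inner network meets the hypothesis on $X'$. If $j\le u_v$, then $X'=\{\operatorname{rep}(v)\}$. Otherwise $X'$ lies in $v^{(u_v)}$ and has at most $2^{d(j-u_v)}\le(\rho/\delta)^d$ points. When the inner network is omitted, we set $X_v=\emptyset$.

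Since $a_v\le b_v$, Claim 4.3(2) gives
$$\sum_{v:\,b_v=b}|O_v|\le6(b+1)^2n.\tag{4}$$

#### 4.2.3 Stretch analysis

Let $p,q$ be assigned to $v$, with $p\in A_v\subseteq O_v$. Put $\delta=\delta_v^{\rm out}$ if $q\in O_v$, and $\delta=\delta_v^{\rm in}$ if $q\in I_v$. We claim that the pair has excess $O(\delta)$.

If $\delta>\delta_0$, the skeleton suffices. Otherwise, move along the skeleton from $p$ and $q$ to their sample points. These are at distance at least $(\lambda_0-8\sqrt d\,\delta)\sigma_v\ge\lambda\sigma_v$ from each other. The corresponding network therefore yields $d_G(p,q)\le|pq|+O(\delta\sigma_v)$. Since $|pq|\ge\lambda_0\sigma_v$, the claim follows.

At most $t_v|O_v|$ pairs of the first kind and $t_v|P_v|$ pairs of the second kind are assigned to $v$. By (4) and Claim 4.3(2), the sum of $x_G(p,q)^s$ over the pairs assigned to the tree is at most a constant times
$$\sum_{b\ge0}n2^{-b}\cdot(b+1)^2n\cdot(\varepsilon2^{\gamma b})^s+\sum_{a\ge0}n\cdot n2^{-a}\cdot(\varepsilon2^{\gamma a})^s.$$
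Because $\gamma s<1$, this is $O(n^2\varepsilon^s)$. Summing over the $D+1$ trees gives $E_s(G)=O(\varepsilon)$.

#### 4.2.4 Size analysis

**Outer networks.** By Proposition 4.2 and (2), the outer network of $v$ has $O(F(|O_v|,\delta_v^{\rm out}))$ edges. Hölder's inequality, Claim 4.3(1) and (4) bound the total over the cells with $b_v=b$ by
$$O\Big(2^{b(1-\alpha)}\big((b+1)^2n\big)^\alpha\varepsilon^{-\beta}2^{-\gamma\beta b}\Big)=O\Big(m\,(b+1)^2\,2^{-\beta(\gamma-1/d)b}\Big).$$
Since $\gamma>1/d$, the sum over $b$ is $O(m)$.

**Inner networks.** We have $\rho^{\beta/2}\le4^{-b_v}$, because $\beta\ge2/3$. Also $F(n,\delta_v^{\rm in})\le F(n,\varepsilon)=m$. Hence the inner network of $v$ has $O(|X_v|+4^{-b_v}m)$ edges. By Claim 4.3(1), the second terms sum to $O(m)$. It remains to bound the first terms.

**Lemma 4.4.** $\sum_v|X_v|=O(m)$.

*Proof.* Fix a constant $\nu$ with $1<\nu<\gamma d$. Call a branching cell *thin* if $b_v>\nu a_v$, and *thick* otherwise.

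*Thick cells.* By (2), $|X_v|\le F(t_v,\delta_v^{\rm in})$. So the cells with $a_v=a$ and $b_v=b\le\nu a$ contribute
$$O\big(2^b(n2^{-b})^\alpha\varepsilon^{-\beta}2^{-\gamma\beta a}\big)=O\big(m\,2^{(\beta/d)(b-\gamma da)}\big)=O\big(m\,2^{-(\beta/d)(\gamma d-\nu)a}\big).$$
For each $a$ there are $O(a+1)$ values of $b$. The thick cells thus contribute $O(m)$ in total.

*Thin cells.* We count the pairs $(v,x)$ with $v$ thin and $x\in X_v$. Note that $X_v\subseteq A_v$. For at most $n$ of these pairs, $v$ is the smallest thin cell with $x\in A_v$.

For every other pair there is a thin cell $w$ strictly inside $v$ with $x\in A_w$. We charge the pair to $w$. Since $x\in A_v$, the cell $w$ lies in a light child of $v$, and so $a_w>a_v$.

The point $x$ represents a cell $Q$ that is $j$ levels below $v$, where $2^j\le1/\delta_v^{\rm in}\le1/\varepsilon$. Inside $Q$, the point $x$ follows only heavy steps. Hence $w$ strictly contains $Q$. If $w$ is $i$ levels below $v$, then the number of points of $X_v$ charged to $w$ is at most
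$$\min\{t_w,2^{d(j-i)}\}\le\min\{t_w,\varepsilon^{-d}2^{-di}\}.$$

Now fix $v$ and integers $a,b$ with $b>\nu a$, and consider the cells $w$ with $a_w=a$ and $b_w=b$. For each $i$, those that are $i$ levels below $v$ are disjoint. Each contains more than $n2^{-a-1}$ points of $A_v$, so there are at most $2^{a+1}t_v/n$ of them. By (2), we have $n\le\varepsilon^{-d}\le n(m/n)^3$, and therefore
$$\sum_{i\ge1}\min\{n2^{-b},\varepsilon^{-d}2^{-di}\}\le n2^{-b}\big(2+b+3\log(m/n)\big).$$
The number of points of $X_v$ charged to such cells is thus at most
$$t_v\,2^{a-b+1}\big(2+b+3\log(m/n)\big).$$

Only cells $v$ with $a_v<a$ occur here. By Claim 4.3(2), their values $t_v$ sum to at most $an$. So the total number of charged pairs is at most
$$n\sum_{b\ge1}\ \sum_{0\le a<b/\nu}a\,2^{a-b+1}\big(2+b+3\log(m/n)\big).$$
Since $2^{a-b}\le2^{-(1-1/\nu)b}$, this is $O(n(1+\log(m/n)))=O(m)$. ∎

The skeleton has $n-1\le m$ edges, and there are $O(1)$ trees. The whole network therefore has $O(m)$ edges. Together with Section 4.2.3, this proves Theorem 1.1. ∎
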